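\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Cl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\pw}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb P}

\title{The word problem for pseudowords obtained by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M07, 20M05. Secondary 03D35, 20E18, 37B10, 68Q45}
\keywords{Relatively free profinite semigroup, aperiodic semigroup,
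  pseudoword, word problem, implicit operator, substitution, cluster word.}

\begin{document}

\begin{abstract}
  We study the pseudowords that are built from letters by
  multiplication, composition and infinite iteration. Their equality
  is shown to be undecidable over finite aperiodic semigroups, over
  all finite semigroups, over finite groups, and over many other
  pseudovarieties. In the aperiodic case, equality becomes decidable
  if only primitive substitutions are iterated, even though the
  resulting operations may be composed freely. The latter result
  extends McCammond's theorem on $\omega$-terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pseudovarieties of finite semigroups are defined by formal equalities
between pseudowords, the elements of free profinite semigroups.
Testing whether such an equality holds in a given pseudovariety is thus
a basic algorithmic task of the theory. It is also one of the
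ingredients of the notion of tameness~\cite{AS,Asurvey}. As there are
uncountably many pseudowords, the task concerns those that have a
finite description. The best understood descriptions are the
$\omega$-terms, which use only multiplication and the idempotent power.
McCammond~\cite{McC} solved their word problem over the pseudovariety
\pv A of finite aperiodic semigroups, and other proofs were given
in~\cite{ACZ,HK}. J.~C.~Costa~\cite{Costa} solved the corresponding
problem over the pseudovariety \pv S of all finite semigroups.

Almeida, A.~Costa, J.~C.~Costa and Zeitoun~\cite{ACCZ} found a complete
invariant for \emph{arbitrary} pseudowords over~\pv A: a labeled linear
order, called the cluster word. Van Gool and Steinberg~\cite{GS}
obtained a model-theoretic description of the same generality. One
would like to know how far beyond $\omega$-terms such descriptions can
be turned into algorithms.

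There is a natural class on which to test this question. The usual way
of writing down a pseudoword that is not given by an $\omega$-term is
to iterate a substitution, or more generally a tuple of known
operations, infinitely many times. This produces the
Prouhet--Thue--Morse pseudowords, the power $x^{p^\omega}$, and the
Engel commutator $[x,{}_\omega y]$. The construction was studied by
Almeida, who used it to prove that finite $p$-groups form a tame
pseudovariety~\cite{Adyn} and to connect free profinite semigroups with
symbolic dynamics~\cite{Asub}. Almeida and Volkov~\cite{AV06} examined
the pseudowords obtained by repeated composition and iteration. We call
these pseudowords \emph{iterated}. Each of them is described by a finite
term and can be evaluated in any finite semigroup. To our knowledge,
their word problem had not been settled over \pv A, over \pv S, or over
the pseudovariety \pv G of finite groups.

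We prove one positive result and two negative ones. On the positive
side, equality over \pv A is decidable for the terms formed, with any
depth of composition, from multiplication, the $\omega$-power and the
infinite iterates of all primitive substitutions
(Theorem~\ref{t:decidable}). On the negative side, equality of iterated
pseudowords is undecidable over every pseudovariety containing the
finite local semilattices (Theorem~\ref{t:LSl}). This applies to \pv A,
to \pv S, and to all pseudovarieties closed under concatenation, and it
is enough to add one ternary operation to multiplication. In
particular, the representation theorem of~\cite{ACCZ} cannot be made
into a decision procedure for iterated pseudowords. A second
construction gives undecidability over \pv G and over the finite
solvable, supersolvable and metabelian groups (Theorem~\ref{t:groups}).

Our algorithm repeatedly collapses the intervals of type $\mathbb Z$ of
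a cluster word into single letters. Condensations of this kind are
familiar from the isomorphism problem for regular words~\cite{BE}. The
new difficulty is that the intervals need not be periodic at either
end, and some of them are absorbed by their neighbors. To compare them
we rely on work of Durand~\cite{D98,D12}. The negative results are
reductions from Hilbert's tenth problem. The idea of recording the
values of polynomials in a linear order is borrowed from the theory of
automatic structures, notably from Kuske, Liu and Lohrey~\cite{KLL}.
Earlier undecidability results on finite semigroups and groups, such
as~\cite{ABR,Slo}, deal with the consequences of given identities or
relations. Here there are no premises: the question is whether a single
pseudoidentity is trivial.

Section~\ref{s:prelim} recalls the known results that we need.
Sections~\ref{s:ur} and~\ref{s:iteration} introduce the two classes of
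operations, and Section~\ref{s:results} states the theorems and their
consequences. The algorithm occupies Sections~\ref{s:junctions}
and~\ref{s:decidable}. The last two sections contain the reductions.

\section{Preliminaries}
\label{s:prelim}

For background on pseudovarieties and profinite semigroups we refer
to~\cite{Abook}. Besides \pv S, \pv A and \pv G, we use the
pseudovariety \pv{LSl} of finite local semilattices. It contains the
syntactic semigroup of every language of the form $A^*wA^*$ with
$w\in A^+$. Alphabets are finite, and $\PP$ is the set of positive
integers. For $n=(n_1,\dots,n_k)\in\PP^k$ we write $|n|=n_1+\dots+n_k$.

The free pro-\pv V semigroup on $A$ is denoted \Om AV. A pseudoword
over \pv S on $r$ letters is the same as an $r$-ary \emph{implicit
  operation}, that is, an operation defined on all finite semigroups
and commuting with homomorphisms. If $\sigma$ is a set of operations,
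each given by finite data, then the \emph{$\sigma$-word problem
  over~\pv V} asks whether \pv V satisfies the equality of two given
$\sigma$-terms.

We let $M_A$ be \Om AA with an identity adjoined. This is the free
pro-aperiodic monoid on~$A$. Its clopen sets are the closures of the
star-free languages, which are also the first-order definable
languages. Hence, a mapping $A^*\to C^*$ under which star-free
languages have star-free preimages extends to a continuous mapping
$M_A\to M_C$. Moreover, for each $N$, the terms of a convergent
sequence in $M_A$ eventually have the same prefixes, suffixes and
factors of length $N$ as the limit. Every element of $M_A\setminus A^*$
therefore \emph{begins} with a right infinite word and \emph{ends} with
a left infinite word.

The set of finite factors of a subshift $X\subseteq A^{\mathbb Z}$ is
denoted $L(X)$. A one-sided or two-sided infinite word $x$ is
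\emph{uniformly recurrent} if each of its finite factors occurs in all
its sufficiently long factors. Its finite factors are then those of a
unique minimal subshift $X(x)$.

A \emph{substitution} is an endomorphism of a free semigroup~$B^+$. It
is \emph{primitive} if some power of it sends each letter to a word of
length at least two that contains every letter. A one-sided infinite
word is \emph{primitive morphic} if it has the form $h(\xi)$, where
$\xi$ is a fixed point of a primitive substitution on~$B$ and
$h\colon B^*\to A^*$ is a homomorphism. In algorithms, such a word is
always given by these data. It is uniformly recurrent, and its factors
of a given length can be computed.

The word of overlapping $N$-blocks of $\xi$ is again a fixed point of a
computable primitive substitution~\cite{Que}. The word of $N$-blocks of
$h(\xi)$ is a homomorphic image of the word of $N'$-blocks of~$\xi$, for
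$N'$ large enough. Thus, primitive morphic words are effectively closed
under block codings and under homomorphisms with infinite image. It
follows that they are also effectively closed under deleting finitely
many letters at the extremity.

Let $u$ be a nonempty prefix of a uniformly recurrent right infinite
word~$x$. Cutting $x$ at the start of every occurrence of~$u$ factorizes
it into the \emph{return words} to~$u$, which are finite in number.
Number them in order of first appearance, and let $\Theta_u$ be the
homomorphism sending each number to its return word. The factorization
reads $x=\Theta_u(\xi)$, and $\xi$ is called the \emph{derived word}
of~$x$ at~$u$.

\begin{Thm}[Durand]
  \label{t:Durand}
  The following statements hold.
  \begin{enumerate}
  \item\label{i:Durand-eq} It is decidable whether two primitive
    morphic words are equal~\cite{D12}.
  \item\label{i:Durand-der} A primitive morphic right infinite word has
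    only finitely many derived words (\cite{D98}; see
    also~\cite[Theorem~2]{D13}).
  \end{enumerate}
\end{Thm}

We use Matiyasevich's theorem in the following form, which comes from a
well-known trick of Putnam.

\begin{Lemma}
  \label{l:H10}
  Let $K\subseteq\PP$ be recursively enumerable. There is a polynomial
  $U\in\mathbb Z[n_1,\dots,n_k]$ whose set of positive values
  on~$\PP^k$ is~$K$, and such that $n\mapsto|n|$ is injective on
  $\{n\in\PP^k:U(n)>0\}$.
\end{Lemma}

\begin{proof}
  By~\cite{Mat}, there is an integer polynomial $D(n_1,\dots,n_{k-1})$,
  with $k\ge3$, such that $K$ is the set of first coordinates of the
  zeros of~$D$ in~$\PP^{k-1}$. Composing copies of the injection
  $(i,j)\mapsto(i+j)^2+i$, we get an integer polynomial
  $J(n_1,\dots,n_{k-1})$ that is injective on $\PP^{k-1}$ and exceeds
  the sum of its arguments. Take $U=n_1\bigl(1-D^2-(|n|-J)^2\bigr)$.
\end{proof}

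\section{Uniformly recurrent pseudowords}
\label{s:ur}

Apart from its last sentence, the next lemma is the aperiodic case of
Almeida's description~\cite{Asub} of the \Cl J-class of a minimal
subshift. We include a proof in order to obtain computability.

\begin{Lemma}
  \label{l:ur}
  Let $x$ be a right infinite word and $y$ a left infinite word, both
  uniformly recurrent, with $X(x)=X(y)=X$. Exactly one element of $M_A$
  begins with~$x$, ends with~$y$, and has all its finite factors
  in~$L(X)$. If $x$ and $y$ are primitive morphic, then its image under
  a given continuous homomorphism into a finite aperiodic monoid is
  computable.
\end{Lemma}

\begin{proof}
  By uniform recurrence, there are words in $L(X)$ that share
  arbitrarily long prefixes with~$x$ and suffixes with~$y$. An
  accumulation point of a sequence of such words has the required
  properties.

  Let $u$ be any element with these properties, and let $h$ be a
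  continuous homomorphism from $M_A$ to a finite aperiodic monoid. For
  $N$ large, each word of length $N$ of $L(X)$ has, for every element
  of $h(L(X))$, a factor with that image. The words of $L(X)$ of length
  at least~$N$ then have \Cl J-equivalent images. By stability of
  finite monoids, $N$ has the following property.
  \begin{itemize}
  \item[$(*)$] If $f\in L(X)$ has length $N+1$, then $h(f)$ is \Cl
    R-equivalent to the image of the prefix of~$f$ of length~$N$, and
    \Cl L-equivalent to the image of its suffix of length~$N$.
  \end{itemize}
  Let $N$ be any integer satisfying~$(*)$. Since \Cl R is a left
  congruence and \Cl L is a right congruence, induction on the length
  extends the conclusion of~$(*)$ to every longer word whose factors of
  length $N+1$ lie in~$L(X)$. By continuity, it extends to~$u$. So the
  \Cl H-class of $h(u)$ is determined by the first $N$ letters of~$x$
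  and the last $N$ letters of~$y$. This class is a singleton, which
  proves uniqueness. In the primitive morphic case, $(*)$ can be tested
  for $N=1,2,\ldots$ until it holds, and $h(u)$ can then be computed.
\end{proof}

We denote this element by $\pw{x,y}$. By uniqueness and compactness, it
is the limit of every sequence in $L(X)$ whose terms share longer and
longer prefixes with~$x$ and suffixes with~$y$. Its cluster word has
order type $\omega+1+\omega^*$ \cite[Section~7]{ACCZ}: it consists
of~$x$, one stationary point, and~$y$.

\begin{Cor}
  \label{c:rules}
  The following equalities hold whenever their left sides are defined,
  where $s,t,w$ are finite words:
  \begin{enumerate}
  \item\label{i:rule-shift} $\pw{tx,ys}=t\pw{x,y}s$;
  \item\label{i:rule-merge} $\pw{x,y}w\pw{x',y'}=\pw{x,y'}$, provided
    $ywx'$ is uniformly recurrent.
  \end{enumerate}
\end{Cor}

\begin{proof}
  In each case the two sides begin and end in the same way, and all
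  their finite factors are factors of one minimal subshift.
\end{proof}

An element of $M_B$ may be viewed as an operation on pro-aperiodic
monoids, with arguments indexed by~$B$.

\begin{Def}
  The signature $\mu$ consists of multiplication, the constant~$1$, and
  all operations $\pw{x,y}\in M_B$, where $x$ and $y$ are primitive
  morphic words with $X(x)=X(y)$ in which all letters of~$B$ occur. The
  \emph{depth} of a $\mu$-term is the largest number of nested
  operations of the form $\pw{x,y}$ in it.
\end{Def}

\begin{Example}
  \label{eg:primitive}
  Let $\varphi$ be a primitive substitution and $b$ a letter. Then
  $\varphi^\omega(b)=\lim\varphi^{n!}(b)$ is $\pw{x,y}$, where $x$ and
  $y$ are computable fixed points of a power of~$\varphi$. So this
  operation belongs to~$\mu$. The substitution $b\mapsto b^2$ yields the
  $\omega$-power. The substitution $a\mapsto ab$, $b\mapsto ba$ yields
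  the Prouhet--Thue--Morse operation $\tau(a,b)=\varphi^\omega(a)$. By
  Lemma~\ref{l:ur}, the equalities
  \[
    \tau(abba,baab)=\tau(a,b)=\tau(a,b)\,\tau(b,a)\,\tau(a,b)
  \]
  hold in~\pv A.
\end{Example}

\section{Iterated operations}
\label{s:iteration}

An $r$-tuple $\Phi$ of $r$-ary implicit operations, called an
\emph{operator}, induces a transformation of $S^r$ for each finite
semigroup~$S$. This transformation has a unique idempotent power
$\Phi^\omega$. We have $\Phi^\omega=\Phi^N$ on $S^r$ for all
\emph{sufficiently divisible}~$N$, by which we mean all positive
multiples of some integer that depends on~$S$. The components of
$\Phi^\omega$ commute with homomorphisms, so they are implicit
operations~\cite{Adyn}. If the components of $\Phi$ are the words
$\varphi(b)$ of a substitution, then those of $\Phi^\omega$ are the
pseudowords~$\varphi^\omega(b)$.

\begin{Def}
  The \emph{iterated} operations form the least set of implicit
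  operations that contains the projections and multiplication, is
  closed under composition, and contains the components of
  $\Phi^\omega$ whenever it contains those of~$\Phi$.
\end{Def}

\begin{Example}
  Let $\Phi(x,u,v)=(x,v,vx)$. The second components of
  $\Phi^\omega(x,x,x)$ and $\Phi^\omega(x,x,x^\omega)$ are $x^\omega$
  and $x^{\omega-1}$, respectively. The latter is the inverse of~$x$
  when $x$ lies in a subgroup. For a prime $p$, iteration of
  $x\mapsto x^p$ gives $x^{p^\omega}$. In a finite group, this is the
  $p'$-part of~$x$, and so $x(x^{p^\omega})^{\omega-1}$ is its
  $p$-part.
\end{Example}

We need two ways of producing iterated operations. Call a function
$\PP^k\to\PP$ an \emph{exponent} if it is either a polynomial with
nonnegative integer coefficients or of the form $n\mapsto d^{|n|}$ with
$d\in\PP$.

\begin{Lemma}
  \label{l:product}
  Let $f$ be an $r$-ary iterated operation and let
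  $g_1,\dots,g_r\colon\PP^k\to\PP$ be exponents. There is an $r$-ary
  iterated operation whose value at elements $s_1,\dots,s_r$ of a
  finite semigroup is
  \begin{equation}
    \label{eq:product}
    \prod_{n\in\{1,\dots,N+1\}^k}f\bigl(s_1^{g_1(n)},\dots,s_r^{g_r(n)}\bigr)
  \end{equation}
  for all sufficiently divisible~$N$, the factors being in
  lexicographic order.
\end{Lemma}

\begin{proof}
  Let $f'$ be an iterated operation and $\Theta$ an operator of the
  same arity with iterated components. Apply the $\omega$-power of the
  operator $(c,t)\mapsto(c\,f'(\Theta t),\Theta t)$ to the tuple
  $(f'(t),t)$, and keep the first component. This defines an iterated
  operation $\Pi_\Theta f'$ such that, for sufficiently divisible~$N$,
  \[
    (\Pi_\Theta f')(t)=f'(t)\,f'(\Theta t)\cdots f'(\Theta^Nt).
  \]

  Let $E$ be the finite set consisting of those $g_l$ that have the
  form $d^{|n|}$, together with all monomials that divide a monomial of
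  one of the remaining~$g_l$. Let $e_i$ be the $i$th unit vector. Each
  $g_l$, and each function $n\mapsto m(n+e_i)$ with $m\in E$, is a
  nonempty sum of elements of~$E$. Consider the tuple
  $t(n)=(s_l^{m(n)})_{l\le r,\,m\in E}$. By the preceding observation,
  there are operators $\Theta_i$ and an operation $f'$, all given by
  words or by substituting words in~$f$, such that
  $\Theta_i\,t(n)=t(n+e_i)$ and $f'(t(n))$ is the factor of index~$n$
  in~\eqref{eq:product}. The entries of $t(1,\dots,1)$ are fixed powers
  of the~$s_l$. The value of $\Pi_{\Theta_1}\cdots\Pi_{\Theta_k}f'$ at
  this tuple is~\eqref{eq:product}.
\end{proof}

We denote the operation of Lemma~\ref{l:product} by
$\prod_nf(x_1^{g_1(n)},\dots,x_r^{g_r(n)})$. The second construction
iterates a descending chain of idempotents, a device also used
in~\cite{RZ,AV03}.

\begin{Lemma}
  \label{l:absorb}
  Let $R(x,y,z)$ be an iterated operation all of whose values in a
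  finite semigroup $S$ lie in $zSz$. There is a binary iterated
  operation whose value $e$ at elements $x,y$ of any finite
  semigroup~$S$ has the following properties:
  \begin{enumerate}
  \item $e$ is idempotent, and $R(x,y,e)$ is a unit of the
    monoid~$eSe$;
  \item $e$ is a term of the sequence $z_0=y$,
    $z_{i+1}=R(x,y,z_i)^\omega$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Apply the $\omega$-power of $(x,y,z)\mapsto(x,y,R(x,y,z)^\omega)$ to
  $(x,y,y)$, and keep the third component. For $i\ge1$, the element
  $z_i$ is idempotent and $z_{i+1}\in z_iSz_i$. So the $z_i$ descend in
  the natural order of idempotents and are eventually constant. Their
  final value is~$e$, and it satisfies $R(x,y,e)^\omega=e$.
\end{proof}

\section{The word problem}
\label{s:results}

We can now state the main results. Their proofs are given in
Sections~\ref{s:decidable}, \ref{s:LSl} and~\ref{s:groups}.

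\begin{Thm}
  \label{t:decidable}
  The $\mu$-word problem over \pv A is decidable.
\end{Thm}

By Example~\ref{eg:primitive}, this covers all terms built from
multiplication, the $\omega$-power and the operations
$\varphi^\omega(b)$ with $\varphi$ primitive.

\begin{Thm}
  \label{t:LSl}
  There is a binary iterated operation $\varepsilon$ with the following
  property. For every recursively enumerable set $K\subseteq\PP$, there
  is a ternary iterated operation $\pi$ such that, for $t\in\PP$, the
  pseudoidentity
  \[
    \pi(a,b,a^t)=\varepsilon(a,b)
  \]
  holds in \pv S if $t\notin K$, and fails in \pv{LSl} if $t\in K$.
\end{Thm}

For a prime $p$, say that a pseudovariety has \emph{unbounded
  $p$-actions} if, for every $M\ge1$, it contains a semidirect product
$H\rtimes C$ in which $C$ is cyclic of order $p^M$ and acts faithfully
on an Abelian group $H$ of order prime to~$p$.

\begin{Thm}
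  \label{t:groups}
  Let $p$ be a prime and let $K\subseteq\PP$ be recursively enumerable.
  There are a finite set $\sigma$ of iterated operations and a
  computable sequence $(u_t=v_t)_{t\in\PP}$ of equalities between
  $\sigma$-terms on two letters, such that $u_t=v_t$ holds in \pv S if
  $t\notin K$, and fails in every pseudovariety with unbounded
  $p$-actions if $t\in K$.
\end{Thm}

\begin{Cor}
  \label{c:undecidable}
  Let \pv V be a pseudovariety that contains \pv{LSl} or has unbounded
  $p$-actions for some prime~$p$. There is a finite set $\sigma$ of
  iterated operations for which the $\sigma$-word problem over \pv V is
  undecidable. If $\pv V\supseteq\pv{LSl}$, a single ternary operation
  suffices besides multiplication. If \pv V has decidable membership,
  then the problem is $\Pi^0_1$-complete.
\end{Cor}

\begin{proof}
  Choose a complete recursively enumerable set $K$ with $1\notin K$. In
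  Theorem~\ref{t:LSl} we then have $\varepsilon(a,b)=\pi(a,b,a)$, so
  $\varepsilon$ is not needed in the signature. The two theorems reduce
  the complement of~$K$ to the word problem. If \pv V is decidable,
  then the failure of an equality can be detected by evaluating both
  sides in the members of~\pv V.
\end{proof}

The first hypothesis holds for every pseudovariety that contains~\pv A.
This includes the levels of the Krohn--Rhodes hierarchy and all
pseudovarieties closed under concatenation \cite[Section~3]{ACCZ}. It
also holds for all positive levels of the dot-depth hierarchy.

The second hypothesis holds for each pseudovariety that contains the
finite metacyclic groups, since there are primes
$q\equiv1\pmod{p^M}$. It also holds for each extension-closed
pseudovariety of groups that involves two primes, as shown by the wreath
products $\mathbb Z_q\wr\mathbb Z_{p^M}$. None of these pseudovarieties
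is tame for the signature of all iterated operations.

Two pseudowords over \pv A are equal exactly when their cluster words
are isomorphic \cite[Section~8]{ACCZ}. Hence Theorem~\ref{t:LSl} also
has the following consequence.

\begin{Cor}
  No algorithm decides whether the cluster word of a given iterated
  pseudoword over \pv A is isomorphic to that of the fixed pseudoword
  $\varepsilon(a,b)$.\qed
\end{Cor}

\section{Junctions}
\label{s:junctions}

\begin{Def}
  A \emph{junction} over $A$ is a triple $z=(y,w,x)$ in which $y$ is a
  left infinite primitive morphic word, $w\in A^*$, and $x$ is a right
  infinite primitive morphic word. Its \emph{source} is $X(y)$ and its
  \emph{target} is~$X(x)$. It is \emph{trivial} if the two-sided word
  $ywx$ is uniformly recurrent. Two junctions are \emph{equivalent} if
  their two-sided words are shifts of each other.
\end{Def}

The second half of the next proof is close to the description by Holton
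and Zamboni~\cite{HZ} of the morphic points of a substitutive subshift.

\begin{Lemma}
  \label{l:semidecide}
  Equivalence and triviality of junctions are semidecidable.
\end{Lemma}

\begin{proof}
  The junctions $(y,w,x)$ and $(y',w',x')$ are equivalent if and only
  if there are finite words $s,s',t,t'$ and infinite words $y_0,x_0$
  such that
  \begin{equation}
    \label{eq:equivalent}
    y=y_0s,\quad y'=y_0s',\quad x=tx_0,\quad x'=t'x_0,\quad swt=s'w't'.
  \end{equation}
  For given lengths of $s,s',t,t'$, this can be tested by
  Theorem~\ref{t:Durand}\ref{i:Durand-eq}.

  Call a junction \emph{standard} if it is $(g(\eta),1,g(\xi))$, where
  $g$ is a homomorphism, $\eta$ and $\xi$ are left and right infinite
  fixed points of one primitive substitution, and the last letter
  of~$\eta$ followed by the first letter of~$\xi$ is a factor of~$\xi$.
  Standard junctions can be enumerated. They are trivial, because every
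  finite factor of $\eta\xi$ is a factor of~$\xi$. It suffices to show
  that each trivial junction $(y,w,x)$ is equivalent to a standard one.
  If $x$ is periodic, so is $ywx$, and the substitution $b\mapsto b^2$
  will do. Assume that $x$ is not periodic.

  By Theorem~\ref{t:Durand}\ref{i:Durand-der}, infinitely many prefixes
  of~$x$ have the same derived word~$\xi$. Let $u$ and $v$ be two of
  them, with $v$ longer than~$u$. Each return word to $v$ is a product
  of return words to~$u$. This gives a substitution $\theta$ with
  $\Theta_v=\Theta_u\theta$ and $\theta(\xi)=\xi$. As $x$ is uniformly
  recurrent and not periodic, the length of the shortest return word
  to~$v$ tends to infinity with~$|v|$. The images of letters
  under~$\theta$ are factors of the uniformly recurrent word~$\xi$, so
  $\theta$ is primitive if $v$ is long enough.

  Let $E$ be the set of points of $X(\xi)$ with right half~$\xi$, and
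  let $E'$ be the set of points of $X(x)$ with right half~$x$. Cutting
  at the occurrences of $u$, or of $v$, shows that both $\Theta_u$ and
  $\Theta_v$ map $E$ bijectively onto~$E'$. Therefore, $\theta$
  permutes~$E$. Write $ywx=\Theta_u(\zeta)$ with $\zeta\in E$, and
  $\zeta=\theta^i(\zeta_i)$ with $\zeta_i\in E$. Let $b_i$ be the last
  letter of the left half of~$\zeta_i$, and let $\lambda(b)$ be the
  last letter of~$\theta(b)$. Since $\lambda(b_{i+1})=b_i$ for all~$i$,
  every $b_i$ lies on a cycle of~$\lambda$, and the sequence $(b_i)_i$
  has some period~$m$. The left half of $\zeta$ thus ends with
  $\theta^{mi}(b_0)$ for all~$i$. So $\zeta$ is a fixed point
  of~$\theta^m$, and $g=\Theta_u$ gives the required standard junction.
\end{proof}

For each minimal subshift $X$, choose a point of $X$, with left
half~$y_X$ and right half~$x_X$. These choices are used only in proofs
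and need not be effective. Put
\[
  e_X=\pw{x_X,y_X},\qquad
  \ell(x)=\pw{x,y_{X(x)}},\qquad
  r(y)=\pw{x_{X(y)},y}.
\]
By Corollary~\ref{c:rules}\ref{i:rule-merge}, $e_X$ is idempotent and
$\pw{x,y}=\ell(x)r(y)$. The \emph{value} of a junction $z=(y,w,x)$ is
\[
  \nu(z)=r(y)\,w\,\ell(x)\in M_A.
\]

\begin{Lemma}
  \label{l:value}
  If a junction $z$ has source $X$ and target $X'$, then
  $\nu(z)=e_X\nu(z)e_{X'}$. If $z$ is trivial, then $X=X'$ and
  $\nu(z)=e_X$. Equivalent junctions have the same value.
\end{Lemma}

\begin{proof}
  The first two statements follow from
  Corollary~\ref{c:rules}\ref{i:rule-merge}. In the notation
  of~\eqref{eq:equivalent}, Corollary~\ref{c:rules}\ref{i:rule-shift}
  shows that both values are equal to $r(y_0)\,swt\,\ell(x_0)$.
\end{proof}

We regard a finite set $Z$ of junctions both as an alphabet and as the
set of edges of a graph whose vertices are minimal subshifts. The
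mapping $\nu$ extends to a continuous homomorphism $M_Z\to M_A$. A
\emph{pseudopath} from $X$ to~$X'$ is a limit in $M_Z$ of paths from $X$
to~$X'$. The empty path is allowed when $X=X'$.

A $\mu$-term without letters has value~$1$. From now on, we replace
every such subterm by~$1$. A term of positive depth then always
represents an infinite pseudoword.

\begin{Prop}
  \label{p:condense}
  From a $\mu$-term $s$ over $A$ of depth $d\ge1$, one can compute
  words $w,w'\in A^*$, primitive morphic words $x,y$, and a $\mu$-term
  $p$ of depth less than~$d$ over a finite set of junctions, such that
  $p$ represents a pseudopath from $X(x)$ to $X(y)$ and
  \begin{equation}
    \label{eq:condense}
    s=w\,\ell(x)\,\nu(p)\,r(y)\,w'\qquad\text{in }M_A.
  \end{equation}
\end{Prop}

\begin{proof}
  We use induction on the term. The data attached to a subterm $s_i$ of
  positive depth are denoted $w_i,w'_i,x_i,y_i,p_i$.

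  Suppose $s=s_1s_2$. If one factor has depth zero, then it is a word,
  and we absorb it in $w$ or~$w'$. Otherwise, take
  $p=p_1\,(y_1,w'_1w_2,x_2)\,p_2$, together with $w_1,x_1,y_2,w'_2$.

  Suppose next that $s$ is the result of applying an operation
  $\pw{\xi,\eta}\in M_B$ to terms $s_b$ $(b\in B)$. Let $I$ be the set
  of those $b$ for which $s_b$ has positive depth, and let $h$ be the
  homomorphism on $(B\setminus I)^*$ that sends $b$ to the word~$s_b$.
  If $I$ is empty, then $s=\pw{h(\xi),h(\eta)}$ by Lemma~\ref{l:ur},
  and we take $x=h(\xi)$, $y=h(\eta)$ and $w=w'=p=1$.

  Assume that $I$ is not empty. Let $D$ be the set of factors of $\xi$
  of the form $iuj$, with $i,j\in I$ and $u\in(B\setminus I)^*$. It is
  finite and computable, by uniform recurrence. A factor $f$ of~$\xi$
  that contains a letter of~$I$ has a unique expression
  $f=u_0i_1u_1\cdots i_mu_m$, with $i_1,\dots,i_m\in I$ and
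  $u_0,\dots,u_m\in(B\setminus I)^*$. Put
  \[
    \bar f=(i_1u_1i_2)(i_2u_2i_3)\cdots(i_{m-1}u_{m-1}i_m)\in D^*.
  \]
  The same coding turns $\xi$ and $\eta$ into infinite words $\bar\xi$
  and~$\bar\eta$ over~$D$. They have the same finite factors and
  contain all letters of~$D$. They are effectively primitive morphic,
  being homomorphic images of block codings of $\xi$ and~$\eta$. For
  $iuj\in D$, let
  \[
    q_{iuj}=p_i\cdot\bigl(y_i,\;w'_i\,h(u)\,w_j,\;x_j\bigr),
  \]
  which represents a pseudopath from $X(x_i)$ to~$X(x_j)$. By the case
  of products, substituting the $s_b$ in $f$ gives
  \begin{equation}
    \label{eq:finite-stage}
    h(u_0)w_{i_1}\,\ell(x_{i_1})\;
    \nu\bigl(\bar f(q)\,p_{i_m}\bigr)\;
    r(y_{i_m})\,w'_{i_m}h(u_m),
  \end{equation}
  where $\bar f(q)$ is the result of substituting the $q_{iuj}$
  in~$\bar f$.

  Now let $f$ run through factors of $\xi$ that share longer and longer
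  prefixes with~$\xi$ and suffixes with~$\eta$. Then $f$ tends to
  $\pw{\xi,\eta}$ and $\bar f$ tends to $\pw{\bar\xi,\bar\eta}$. The
  words $u_0i_1$ and $i_mu_m$ become constant, and their final values
  can be read from $\xi$ and~$\eta$. In the limit,
  \eqref{eq:finite-stage} gives~\eqref{eq:condense} with
  $p=\pw{\bar\xi,\bar\eta}(q)\,p_{i_m}$. This term represents a limit of
  pseudopaths with the required ends. The $p_i$ have depth at most
  $d-2$, so $p$ has depth at most $d-1$.
\end{proof}

\section{Proof of Theorem~\ref{t:decidable}}
\label{s:decidable}

Let $Z$ be a finite set of junctions and let $C$ be an alphabet. A
mapping $\kappa\colon Z\to C\cup\{1\}$ is \emph{admissible} if
\begin{itemize}
\item $\kappa(z)=1$ implies that $z$ is trivial, and
\item $\kappa(z)=\kappa(z')\in C$ implies that $z$ and $z'$ are
  equivalent.
\end{itemize}
We extend $\kappa$ to a continuous homomorphism $M_Z\to M_C$. The
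following proposition transfers an equality in $M_A$ to an equality
between condensed pseudowords.

\begin{Prop}
  \label{p:criterion}
  Let $p,q\in M_Z$ be pseudopaths from $X$ to $X$, and let $e=e_X$.
  Then $e\nu(p)e=e\nu(q)e$ if and only if $\kappa(p)=\kappa(q)$ for
  some admissible mapping $\kappa\colon Z\to Z\cup\{1\}$.
\end{Prop}

\begin{proof}
  Let $\kappa\colon Z\to C\cup\{1\}$ be admissible. By
  Lemma~\ref{l:value}, there is a continuous homomorphism
  $\theta\colon M_C\to M_A$ such that $\theta\kappa(z)=\nu(z)$ whenever
  $\kappa(z)\ne1$. By the same lemma, $e\nu(\gamma)=e\,\theta\kappa(\gamma)$
  for every path $\gamma$ starting at~$X$. Indeed, the value of a
  trivial junction is the idempotent attached to its source, and it is
  absorbed by the product that precedes it. The equality extends to
  pseudopaths by continuity, which proves the ``if'' part.

  For the converse, let $C\subseteq Z$ contain one junction from each
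  equivalence class of nontrivial junctions of~$Z$. Let $\kappa$ send
  the trivial junctions to~$1$ and the others to their representatives.
  This mapping is admissible. We construct a continuous mapping
  $\delta\colon M_A\to M_C$ such that
  \begin{equation}
    \label{eq:decode}
    \delta\bigl(e\nu(\gamma)e\bigr)=\kappa(\gamma)
  \end{equation}
  for every path $\gamma$ from $X$ to~$X$. By continuity,
  \eqref{eq:decode} then holds for $p$ and~$q$, which will finish the
  proof.

  Let $Y$ be the union of $X$ with the sources and targets of the
  junctions of~$Z$. For $c=(y,w,x)\in C$, write $\hat c=ywx$. Since $Y$
  is a finite union of minimal subshifts and $\hat c$ is not uniformly
  recurrent, $\hat c$ has a factor $f_c\notin L(Y)$. Fix an occurrence
  of it in~$\hat c$. For each $c'\in C$, both tails of $\hat c'$ have
  all their factors in $L(Y)$, so $f_c$ occurs only finitely many times
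  in~$\hat c'$. The word $\hat c$ is not periodic, and it is not a shift
  of $\hat c'$ when $c'\ne c$. Extending the chosen occurrence far
  enough on both sides, we therefore obtain a word $m_c\notin L(Y)$
  that occurs exactly once in~$\hat c$ and does not occur in any
  other~$\hat c'$. We may take all the words $m_c$ of the same length.

  For $u\in A^*$, let $\delta(u)\in C^*$ be the list, from left to
  right, of the indices $c$ of the occurrences in~$u$ of the
  words~$m_c$. A first-order sentence about $\delta(u)$ translates into
  one about~$u$, by restricting the quantifiers to the positions where
  such an occurrence starts. Hence $\delta$ extends continuously
  to~$M_A$.

  Let $\gamma=z_1\cdots z_k$, with $z_i=(y_i,w_i,x_i)$. Then
  \[
    e\nu(\gamma)e=u_0w_1u_1\cdots w_ku_k,
  \]
  where $u_i=\pw{x_i,y_{i+1}}$, with the conventions $x_0=x_X$ and
  $y_{k+1}=y_X$. Approximate each $u_i$ by a word of $L(X(x_i))$ that
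  shares a long prefix with~$x_i$ and a long suffix with~$y_{i+1}$. In
  the resulting word, an occurrence of some $m_c$ cannot lie inside one
  of these approximations. So it lies around some~$w_i$, in a region
  that agrees with $y_iw_ix_i$. If $z_i$ is trivial, then $y_iw_ix_i$
  belongs to~$Y$ and there is no such occurrence. Otherwise there is
  exactly one, and its index is $\kappa(z_i)$. Thus $\delta$ takes the
  value $\kappa(\gamma)$ on all sufficiently good approximations, which
  proves~\eqref{eq:decode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decidable}]
  By Lemma~\ref{l:ur}, a $\mu$-term can be evaluated in any finite
  aperiodic monoid. So inequality of $\mu$-terms is semidecidable. We
  give a procedure that halts exactly when two terms $s$ and $t$ are
  equal in~$M_A$. It is defined by recursion on their maximum
  depth~$d$, the alphabet being part of the input. If $d=0$, it
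  compares two words.

  Let $d\ge1$. Add a new letter $\#$ to the alphabet, and let $X$ be
  the one-point subshift on this letter, so that $e=e_X=\#^\omega$. We
  have $s=t$ if and only if $ese=ete$, as one sees by erasing~$\#$. The
  terms $ese$ and $ete$ have depth at most~$d$. Applied to them, the
  construction of Proposition~\ref{p:condense} gives $w=w'=1$ and
  $\ell(x)=r(y)=e$. It therefore produces terms $p$ and~$q$ of depth
  less than~$d$, over a common finite set $Z$ of junctions, that
  represent pseudopaths from $X$ to~$X$ and satisfy $ese=e\nu(p)e$ and
  $ete=e\nu(q)e$.

  There are finitely many mappings $\kappa\colon Z\to Z\cup\{1\}$. For
  all of them in parallel, run the test for admissibility given by
  Lemma~\ref{l:semidecide}, followed by the recursive test for
  $\kappa(p)=\kappa(q)$. Halt as soon as both tests succeed for one
  of them. By Proposition~\ref{p:criterion}, this happens if and only
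  if $s=t$.
\end{proof}

\section{Proof of Theorem~\ref{t:LSl}}
\label{s:LSl}

For $i,j\in\PP$, put $w_{i,j}=ba^iba^jb$. We first build an idempotent
that absorbs the words $w_{i,j}$ with $i\ne j$, while avoiding the
words~$w_{i,i}$. By Lemma~\ref{l:product},
\[
  R(a,b,z)=\prod_{(i,j)}\bigl(z\,w_{i,i+j}\,z\,w_{i+j,i}\,z\bigr)
\]
is an iterated operation. Let $\varepsilon(a,b)$ be the operation that
Lemma~\ref{l:absorb} associates with~$R$.

\begin{Lemma}
  \label{l:epsilon}
  Let $a,b$ be elements of a finite semigroup $S$, and let
  $e=\varepsilon(a,b)$.
  \begin{enumerate}
  \item\label{i:eps-unit} If $i\ne j$, then $e\,w_{i,j}\,e$ is a unit
    of~$eSe$.
  \item\label{i:eps-gen} The element $e$ lies in the subsemigroup
    generated by $b$ and the elements $w_{i,j}$ with $i\ne j$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The unit $R(a,b,e)$ of $eSe$ is a product of elements
  $e\,w_{i,j}\,e$. By taking $N$ large in~\eqref{eq:product}, we can
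  make any given pair with $i\ne j$ appear in this product. Factors of
  units of a finite monoid are units, which
  proves~\ref{i:eps-unit}. The subsemigroup in~\ref{i:eps-gen} contains
  $b$ and is closed under $z\mapsto R(a,b,z)^\omega$, so it
  contains~$e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LSl}]
  Let $U$ be the polynomial given by Lemma~\ref{l:H10}. Write $U=F-G$,
  where $F$ and $G$ are nonzero polynomials with nonnegative integer
  coefficients. Define
  \[
    \pi(a,b,z)=\Bigl(\,\prod_n\varepsilon(a,b)\;
    b\,a^{F(n)}\,b\,a^{G(n)}z\,b\;\varepsilon(a,b)\Bigr)^\omega .
  \]
  For $z=a^t$ and $e=\varepsilon(a,b)$, the factor of index~$n$ is
  $e\,w_{F(n),\,G(n)+t}\,e$.

  Suppose $t\notin K$. Then $F(n)\ne G(n)+t$ for all~$n$. In any finite
  semigroup~$S$, all the factors are units of $eSe$, by
  Lemma~\ref{l:epsilon}\ref{i:eps-unit}. The idempotent power of their
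  product is therefore~$e$.

  Suppose $t\in K$, and choose $n$ with $F(n)=G(n)+t$. Put $i=F(n)$ and
  $A=\{a,b\}$. Let $S\in\pv{LSl}$ be the syntactic semigroup of
  $A^*w_{i,i}A^*$. A word represents the zero of~$S$ if and only if it
  contains~$w_{i,i}$. The factor of index~$n$ is thus zero in~$S$, and
  so is $\pi(a,b,a^t)$. On the other hand, consider a product of copies
  of $b$ and of words $w_{j,l}$ with $j\ne l$. If two maximal blocks of
  letters $a$ in it are separated by a single~$b$, then they come from
  the same $w_{j,l}$, and so they have different lengths. Such a
  product does not contain~$w_{i,i}$. By
  Lemma~\ref{l:epsilon}\ref{i:eps-gen}, $\varepsilon(a,b)$ is not zero
  in~$S$.
\end{proof}

\section{Proof of Theorem~\ref{t:groups}}
\label{s:groups}

In a group all elements are units, so the previous argument gives
nothing. We replace it by a commutator that detects membership in a
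cyclic subgroup. Put $[y,u]=y^{\omega-1}u^{\omega-1}yu$. Let $T(y,u,v)$
be the first component of the $\omega$-power of the operator
\[
  (y,u,v)\mapsto([y,uv],\,uv,\,v).
\]
In a finite group, and for sufficiently divisible~$N$, the value of $T$
is the left-normed commutator $[y,uv,uv^2,\dots,uv^N]$.

\begin{Lemma}
  \label{l:T}
  The operation $T$ has the following properties.
  \begin{enumerate}
  \item\label{i:T-kill} If $y,u,v$ are elements of a finite group and
    $u$ is a power of~$v$, then $T(y,u,v)=1$.
  \item\label{i:T-survive} Let $H$ be an Abelian normal subgroup, of
    order prime to~$p$, of a finite group. If $u$ is an element of
    order~$p$ that does not centralize~$H$, then $T(y,u,1)\ne1$ for
    some $y\in H$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  In \ref{i:T-kill}, we have $uv^m=1$ for some $m\ge1$, and we may take
  $N\ge m$. In~\ref{i:T-survive}, the action is coprime, so $H$ is the
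  direct product of the centralizer of~$u$ in~$H$ and the nontrivial
  subgroup $[H,u]$. The mapping $y\mapsto[y,u]$ is an automorphism of
  the latter, so any $y\ne1$ in $[H,u]$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
  Let $U=F-G$ be as in the proof of Theorem~\ref{t:LSl}. Choose a power
  $d\ge p$ of~$p$ such that $|U(n)|<d^{|n|}$ for all $n\in\PP^k$.
  Define the iterated operation
  \[
    \rho(x,y,z,z')=\prod_n
    T\Bigl(y,\;(z')^{d^{|n|}},\;x^{F(n)}\bigl(x^{G(n)}z\bigr)^{\omega-1}\Bigr).
  \]

  Apply Lemma~\ref{l:absorb} to $R(a,b,z)=zazbz$, and call the
  resulting operation $e=e(a,b)$. In a finite semigroup~$S$, both $eae$
  and $ebe$ belong to the group of units of~$eSe$. Let $g=g(a,b)$ be
  the $p$-part of $eae$, and let $h=h(a,b)=ebe$. Let $\sigma$ consist
  of multiplication, $e$, $g$, $h$ and~$\rho$. The equality $u_t=v_t$ is
  \begin{equation}
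    \label{eq:group}
    \rho\bigl(g,\,h,\,g^t,\,g^{p^t}\bigr)=e.
  \end{equation}
  Its left side is evaluated in the group of units of $eSe$, where the
  factor of index~$n$ is
  \[
    T_n=T\bigl(h,\;g^{E(n)},\;g^{U(n)-t}\bigr),
    \qquad E(n)=p^td^{|n|}.
  \]

  If $U(n)\ne t$, then $0<|U(n)-t|<d^{|n|}+t\le E(n)$. As $E(n)$ is a
  power of~$p$, it is divisible by the largest power of~$p$ that
  divides $U(n)-t$. Since $g$ is a $p$-element, $g^{E(n)}$ is a power
  of $g^{U(n)-t}$. Lemma~\ref{l:T}\ref{i:T-kill} gives $T_n=e$. In
  particular, \eqref{eq:group} holds in every finite semigroup when
  $t\notin K$.

  Suppose $t\in K$. By Lemma~\ref{l:H10}, among the solutions of
  $U(n)=t$ there is exactly one, say~$m$, for which $|n|$ is least. Let
  $H\rtimes C$ be a group as in the definition of unbounded
  $p$-actions, with $C$ of order $pE(m)$. Let $a$ generate~$C$. Then
  $u=a^{E(m)}$ has order~$p$ and does not centralize~$H$. By
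  Lemma~\ref{l:T}\ref{i:T-survive}, there is $b\in H$ with
  $T(b,u,1)\ne1$.

  For these values of $a$ and~$b$ we have $e=1$, $g=a$ and $h=b$, so
  $T_m=T(b,u,1)\ne1$. If $n\ne m$ is another solution, then $|n|>|m|$.
  Hence $pE(m)$ divides $E(n)$, and $T_n=T(b,1,1)=1$. If $n$ is not a
  solution, we have already seen that $T_n=1$. The left side
  of~\eqref{eq:group} is therefore equal to~$T_m$, and \eqref{eq:group}
  fails in $H\rtimes C$.
\end{proof}

\begin{Remark}
  Both reductions iterate operators that are not primitive, and nest
  one iteration inside another. We do not settle the intermediate case
  over~\pv A, in which arbitrary substitutions are iterated and the
  results are composed. The reductions also say nothing about finite
  $p$-groups, since Lemma~\ref{l:T}\ref{i:T-survive} needs two primes.
\end{Remark}

\end{document}
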